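\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\BP}{\mathit{BP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lrar}{\longrightarrow}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}

\title{Free actions on Postnikov sections of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

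\begin{abstract}
A finite group which contains $\ZZ/p\times\ZZ/p$ cannot act freely on a homotopy sphere, but it does act freely on Postnikov sections of spheres. We determine, asymptotically and for every such group, how far up the Postnikov tower of $S^n$ a free action can be lifted. For a $p$-group, and for $n+1$ divisible by a fixed integer, the number of stages is asymptotic to $2(p^2-1)$ times the $p$-adic valuation of $n+1$. The obstruction comes from a differential equation satisfied by the Euler class in Brown--Peterson cohomology, and the matching construction uses the nilpotence theorem. We also show that products of two spheres behave quite differently.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a finite group and let $X$ be a space with a homotopy coherent action of $G$. In their study of truncation for coherent actions, Harpaz and Prasma~\cite{HP} show that the truncations of such an action are the induced actions on the Postnikov sections $P_kX$, and that the action is the homotopy limit of its truncations. One may therefore try to build an action one stage at a time. The first case to consider is that of a sphere. An orientation preserving action on $P_nS^n=K(\ZZ,n)$ amounts to a class $e\in H^{n+1}(G;\ZZ)$, its \textbf{Euler class}. We say that an action on $P_{n+s}S^n$ is \textbf{free} if no non-trivial subgroup has a homotopy fixed point on the bottom stage, that is, if $e$ is non-zero on every non-trivial subgroup.

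The two ends of the tower are classical. At the bottom, every finite group acts freely for suitable $n$. At the top, the theorems of Smith~\cite{Smi} and Swan~\cite{Swa} say that $G$ acts freely on a finite complex homotopy equivalent to a sphere exactly when it contains no subgroup $\ZZ/p\times\ZZ/p$. For all other groups, a free action meets an obstruction somewhere along the tower. Our purpose is to locate it.

The intermediate stages were considered by Adem and Smith~\cite[\S 2]{AS}, who call $e$ an \textbf{$s$-partial Euler class} if it comes from an action on $P_{n+s}S^n$. They prove that for each $s$ every class has a power which is an $s$-partial Euler class, and this lemma underlies their construction of free actions on products of spheres. Mislin and Talelli~\cite{MT} give a mod $p$ variant. The powers obtained in this way grow at least exponentially with $s$. In the other direction there is the argument with Steenrod operations that goes back to Serre~\cite{Ser}. Since the operations $P^i$ with $0<i<p^k$ vanish on $p^k$-th powers, this argument only forces the power to grow linearly with $s$.

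In this paper we will close this gap. Let $d_G(n)$ be the largest $s$ such that $G$ acts freely on $P_{n+s}S^n$, and put
$$ \rho_G(q)=\min_p\; 2(p^2-1)\val_p(q), $$
where $p$ runs over the primes for which $G$ contains $\ZZ/p\times\ZZ/p$ and $\val_p$ is the $p$-adic valuation. Our main result, Theorem~\ref{t:main}, states that
$$ d_G(n)\sim\rho_G(n+1) $$
as the right hand side tends to infinity, provided $n+1$ is divisible by a fixed integer depending on $G$. The upper bound holds for all $n$. In particular, Smith's theorem already holds for the first $O(\log n)$ stages of the tower, and this order cannot be improved. For $G=\ZZ/p\times\ZZ/p$ we will determine in the same sense how far each individual class lifts (Theorem~\ref{t:rank-two}).

The constant $2(p^2-1)$ is the degree of $v_2$. The degree $2(p-1)$ of $v_1$ plays a similar part for groups of order $p$, in James periodicity and in the work of Bredon and Landweber on equivariant degrees (see~\cite{Lan} for $p=2$, and~\cite{Bal} for periodicities over general groups). For the upper bound we will evaluate the Euler class on a one-parameter family of formal groups and show that the resulting function divides its own derivative modulo a high power of $p$. For the lower bound we will take powers as in~\cite{AS}, and control their cost by means of a Brauer relation. Here we use the nilpotence theorem and a comparison of vanishing curves due to Burklund, Hahn and Senger~\cite{BHS}.

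Finally, we consider products of spheres. The rank conjecture predicts that $(\ZZ/p)^r$ cannot act freely on a product of fewer than $r$ spheres. It holds for two spheres by Heller~\cite{Hel}, and for $p=2$ it follows from VandeBogert's proof of Carlsson's conjecture~\cite{Van}. We do not settle it at odd primes. We will show, however, that it has no logarithmic truncated form: for infinitely many $n$, any finite group acts freely on a section of $S^n\times S^{n+1}$ whose number of stages is a positive power of $n$ (Theorem~\ref{t:two}).

\section{Preliminaries}

Throughout, actions are homotopy coherent and a \textbf{$G$-spectrum} means a functor from $BG$ to spectra. Genuine equivariant spectra will appear only in Step 1 of Proposition~\ref{p:sections}. We write $\Sph$ for the sphere spectrum and $\otimes$ for the smash product. Cohomology is integral unless indicated otherwise.

\subsection{Partial Euler classes}

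Let $n\geq 2$. An action of $G$ on $P_{n+s}S^n$ induces an action on $K(\ZZ,n)$. The latter is classified by a character $w:G\lrar\{\pm1\}$ and an Euler class $e\in H^{n+1}(G;\ZZ^w)$. A subgroup $H$ has a homotopy fixed point on $K(\ZZ,n)$ if and only if $e|_H=0$.

\begin{defn}
An action on $P_{n+s}S^n$ is \textbf{free} if $e|_C\neq0$ for every subgroup $C$ of prime order. We let $d_G(n)$ be the supremum of the $s\geq0$ for which a free action exists, and put $d_G(n)=-1$ if there are none. The \textbf{depth} $\dep(e)$ of a class $e\in H^{n+1}(G)$ is the supremum of the $s$ for which $e$ is the Euler class of an action on $P_{n+s}S^n$.
\end{defn}

\begin{rem}
If $G$ acts freely and cellularly on a finite dimensional complex homotopy equivalent to $S^n$, then by the Gysin sequence all truncations of this action are free. Freeness has to be tested on the bottom stage. Homotopy fixed points on $P_{n+s}S^n$ itself can be removed by twisting only the last homotopy group, and this carries no information about the tower.
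\end{rem}

\begin{notn}
For a prime $p$ we write $V=\ZZ/p\times\ZZ/p$ and $D=2(p^2-1)$. Let $x_1,x_2\in H^2(V)$ be the Bocksteins of a basis $a_1,a_2$ of $H^1(V;\FF_p)$, and let $\beta\in H^3(V)$ be the Bockstein of $a_1a_2$. In positive degrees $H^*(V)$ agrees with the free $\FF_p[x_1,x_2]$-module on $1$ and $\beta$ (see~\cite{Lew}). Thus $H^{2m}(V)$ is the space of binary forms of degree $m$ over $\FF_p$.

For a non-zero form $e$ we let $\nu(e)$ be the largest $k$ such that every non-linear irreducible factor of $e$ has multiplicity divisible by $p^k$. We have $\nu(e)=\infty$ exactly when $e$ is the Euler class of a complex representation.
\end{notn}

\begin{lem}\label{l:class}
Every finite group $G$ has a class $z$ of positive even degree all of whose powers are non-zero on every subgroup of prime order.
\end{lem}
\begin{proof}
On a subgroup of order $p$ the regular representation of $G$ has total Chern class $(1-x^{p-1})^{|G|/p}$, where $x$ generates $H^2$. Hence its Chern class $z_p$ of degree $2(p-1)|G|/p$ is non-nilpotent on all such subgroups. Take $z=\sum_p[G:G_p]\,z_p^{e_p}$, where $G_p$ is a Sylow subgroup and the exponents $e_p$ make the degrees equal.
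\end{proof}

\subsection{Sections and their powers}

Let $W$ be a virtual complex representation of $G$ of dimension $m$ and let $R$ be a $G$-spectrum. A \textbf{section} of $S^W\otimes R$ is an element of $\pi_0(S^W\otimes R)^{hG}$. If $R$ comes with a map to $H\ZZ$, then the Thom isomorphism assigns to each section its \textbf{class} in $H^{2m}(G)$. For an honest representation $W$, the inclusion $S^0\subseteq S^W$ is a section $a_W$ of $S^W$ whose class is the Euler class $e(W)$.

\begin{lem}\label{l:torsor}
Let $F$ be a connective $G$-spectrum and let $y\in\pi_0(\Sigma^{n+1}F)^{hG}$. Then $G$ acts on $\Omega^\infty\Sigma^nF$ in such a way that a subgroup $H$ has a homotopy fixed point on the $(n+i)$-truncation if and only if $y$ vanishes in $\pi_0(\Sigma^{n+1}\tau_{\leq i}F)^{hH}$.

In particular, if $e\in H^{2m}(G)$ is the class of a section of $S^W\otimes\tau_{\leq s}\Sph$ and $s\leq 2m-3$, then $\dep(e)\geq s$.
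\end{lem}
\begin{proof}
Both $0$ and $y$ give homotopy fixed points of the connected space $\Omega^\infty\Sigma^{n+1}F$. The space of paths between them has an action of $G$ and is equivalent to $\Omega^\infty\Sigma^nF$. Its $(n+i)$-truncation is the corresponding path space for $\tau_{\leq i}F$, which proves the first claim. For the second claim put $n=2m-1$. By the Freudenthal theorem $\Omega^\infty\Sigma^n\tau_{\leq s}\Sph\simeq P_{n+s}S^n$ for $s\leq n-2$, and the Euler class of the action is $e$ for a suitable orientation.
\end{proof}

Let $F^\bullet$ be a decreasingly filtered $\mathbb{E}_2$-ring in $G$-spectra and let $1\leq a<b\leq2a$. The obstruction to lifting a section $y$ of $S^W\otimes F^0/F^a$ to $S^W\otimes F^0/F^b$ is its boundary $\partial y\in\pi_{-1}(S^W\otimes F^a/F^b)^{hG}$. In this range the boundary satisfies the Leibniz rule. As $W$ is complex, the symmetry of $S^W\otimes S^W$ is equivariantly homotopic to the identity, and so
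\begin{equation}\label{e:leibniz}
\partial(y^q)=q\,y^{q-1}\,\partial y .
\end{equation}

\subsection{The nilpotence theorem}

We shall need the following consequence of the nilpotence theorem~\cite{DHS}, which is due to Hopkins and Smith. Accounts can be found in~\cite{Mat} and~\cite[Appendix B]{BHS}.

\begin{thm}\label{t:nilpotence}
There is a function $f$ with $f(s)=o(s)$ such that for every connective $p$-local spectrum $X$ and every $i\leq s$, each element of $\pi_iX$ of $\BP$-Adams filtration at least $f(s)$ is zero.
\end{thm}

\section{Obstructions to lifting}

In this section we fix a prime $p$ and an action of $V$ on $P_{n+s}S^n$, with $n=2m-1$, whose Euler class is a non-zero form $e\in H^{2m}(V)$. We will bound $\nu(e)$ from below in terms of $s$. Our conventions on $\BP$ are those of~\cite[Appendix A2]{Rav}, with Hazewinkel's generators.

\subsection{The Euler class in truncated Brown--Peterson cohomology}

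The cofiber of $\Sigma^\infty(P_{n+s}S^n)_+\lrar\Sph$ agrees with $S^{n+1}$ through degree $n+s+1$. Write $\Sigma^{2m}F$ for its $(n+s+1)$-truncation. Then $F$ is a $V$-spectrum with underlying spectrum $\tau_{\leq s}\Sph$, and $V$ acts trivially on $\pi_0F$. The map from $\Sph$ to the cofiber gives an element $\sigma\in\pi_{-2m}F^{hV}$ whose image in $H^{2m}(V)$ is $e$.

Let $R$ be $\BP$ or $\BP\otimes\BP$, the latter oriented through the left unit. We use $x_1,x_2$ also for the corresponding Chern classes in $R^2(BV)$, and put
$$ \Delta=x_1^px_2-x_1x_2^p,\qquad K=\FF_p[x_1,x_2,\Delta^{-1}]. $$
Consider the graded commutative ring and the module over it given by
$$ A_R=\pi_*(\tau_{\leq s}R)^{hV}[\Delta^{-1}],\qquad M_R=\pi_*\big(\tau_{\leq s}(R\otimes F)\big)^{hV}[\Delta^{-1}]. $$
Both are computed by localized homotopy fixed point spectral sequences with finitely many rows.

\begin{lem}\label{l:presentation}\
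\begin{enumerate}
\item The even part of $A_R$ is
$$ A_R^{\ev}\cong(\pi_*R/\pi_{>s}R)[x_1,x_2,\Delta^{-1}]\big/\big([p](x_1),[p](x_2)\big). $$
\item The module $M_R$ is free of rank one. A generator of $\pi_0F$ detects an element $U\in M_R$, and any such element is a basis.
\end{enumerate}
\end{lem}
\begin{proof}
The spectral sequence for $A_R$ has $E_2=(K\oplus K\beta)\otimes\pi_{\leq s}R$, and its even part consists of permanent cycles. The first possible differential is $d_{2p-1}$. The first $k$-invariant of $\BP$ is, up to a unit, $P^1$ followed by the Bockstein (with $P^1=Sq^2$ when $p=2$). This operation sends $\beta$ to $\pm\Delta$. Hence $d_{2p-1}\beta$ is a unit multiple of $v_1\Delta$.

Since $v_1$ is a non-zero-divisor on $\pi_*R/p$, the odd classes which survive $d_{2p-1}$ lie in rows above $s-2p+2$. They can support no further differentials. We conclude that all pages are free over $K$, and that the even part of $E_\infty$ is $K\otimes\pi_{\leq s}R/(p,v_1)$.

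Let $Q$ be the ring on the right hand side of (1), filtered by the degree of the coefficients. There is an evident filtered map $Q\lrar A_R^{\ev}$. We have
$$ [p](x)/x=p+(1-p^{p-1})v_1x^{p-1}+\cdots, $$
and $x_1$, $x_2$ and $x_1^{p-1}-x_2^{p-1}$ are invertible in $Q$. Hence $p$ has positive filtration in $Q$ and $v_1$ has filtration greater than $2p-2$. It follows that $\operatorname{gr}Q$ is a quotient of $K\otimes\pi_{\leq s}R/(p,v_1)$. As the composite of this quotient map with $\operatorname{gr}Q\lrar E^{\ev}_\infty$ is the identity, we obtain (1).

The $E_2$-page for $M_R$ is free over that for $A_R$, on a generator $U$ of $\pi_0F$. The class $eU$ is a permanent cycle, as it comes from $\sigma$. Suppose that $U$ survives to the $r$-th page. Then this page is free on $U$ over the $r$-th page for $A_R$, and so it is free over $K$. Now $e\,d_rU=d_r(eU)=0$ and $e\neq0$, so $d_rU=0$. By induction $U$ is a permanent cycle which freely generates $E_\infty$, and (2) follows.
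\end{proof}

The two units $\eta_L,\eta_R:\BP\lrar\BP\otimes\BP$ send $\Delta$ to elements which differ by a class of positive filtration, hence by a nilpotent class. They therefore both induce maps $A_{\BP}\lrar A_{\BP\otimes\BP}$ and $M_{\BP}\lrar M_{\BP\otimes\BP}$.

\begin{cor}\label{c:invariant}
There is an element $\tilde e\in A^{\ev}_{\BP}$ lifting $e\in K$ such that $\eta_R(\tilde e)$ is a multiple of $\eta_L(\tilde e)$ in $A^{\ev}_{\BP\otimes\BP}$.
\end{cor}
\begin{proof}
Write the image of $\sigma$ in $M_{\BP}$ as $\tilde eU$. Since $\sigma$ is defined over the sphere spectrum, we have $\eta_L(\tilde e)\eta_L(U)=\eta_R(\tilde e)\eta_R(U)$. Each of $\eta_L(U)$ and $\eta_R(U)$ is a basis of $M_{\BP\otimes\BP}$ of degree $0$.
\end{proof}

\subsection{A family of formal groups}

Let $\OO=W(\overline{\FF}_p)[[u]]$. We write $g'$ for the derivative of $g\in\OO$ with respect to $u$, and $\OO[\delta]$ for the ring of dual numbers, so that $\delta^2=0$. Fix $\xi\in\overline{\FF}_p\setminus\FF_p$ with Teichm\"uller lift $[\xi]$, and put
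$$ X_1=1,\qquad X_2=[\xi]+u. $$
Then $\Delta(X_1,X_2)$ is a unit of $\OO$.

Recall that $\BP_*\BP=\BP_*[t_1,t_2,\ldots]$ with $|t_i|=2(p^i-1)$. The logarithm $\sum_i\ell_ix^{p^i}$ of $\BP$ satisfies
\begin{equation}\label{e:log}
p\ell_i=\sum_{0\leq j<i}\ell_jv_{i-j}^{p^j},\qquad \eta_R(\ell_i)=\sum_{0\leq j\leq i}\ell_jt_{i-j}^{p^j},
\end{equation}
where $\ell_0=t_0=1$. The right orientation of $\BP\otimes\BP$ is a power series $h(x)$ in the left orientation $x$, characterized by $\sum_i\eta_R(\ell_i)h(x)^{p^i}=\sum_i\ell_ix^{p^i}$.

\begin{lem}\label{l:family}
There are ring homomorphisms $\varphi:\BP_*\lrar\OO$ and $\Phi:\BP_*\BP\lrar\OO[\delta]$ with the following properties.
\begin{enumerate}
\item We have $\Phi\eta_L=\varphi$ and $\Phi\eta_R=\varphi+\delta\varphi'$, and $\varphi(v_i)\in p\OO$ for all $i\geq1$.
\item If $c$ is homogeneous of degree $Dy$ with $y\geq1$, then $\Phi(c)$ has $p$-adic valuation at least $y-2-\log_py$.
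\item After applying $\Phi$ to the coefficients, $[p](X_i)=0$ and $h(X_i)=X_i+\delta X_i'$ for $i=1,2$.
\end{enumerate}
\end{lem}
Note that the series in (3) converge $p$-adically by (2).
\begin{proof}
We will set $\varphi(v_1)=pw_1$, $\varphi(v_2)=pw_2$ and $\varphi(v_i)=0$ for $i>2$. At first we regard $w_1,w_2$ as indeterminates. An element of $\BP_*$ of degree $Dy$ is then sent to a polynomial of valuation at least $y$. Since $p^i\ell_i\in\BP_*$, we get
\begin{equation}\label{e:valuation}
\val_p\varphi(\ell_i)\geq |t_i|/D-i .
\end{equation}
By~\eqref{e:log} we have $\varphi(\ell_1)=w_1$ and, for $i\geq2$,
$$ \varphi(\ell_i)=p^{p^{i-1}-1}w_1^{p^{i-1}}\varphi(\ell_{i-1})+p^{p^{i-2}-1}w_2^{p^{i-2}}\varphi(\ell_{i-2}). $$
So the coefficients of $L(x)=\sum_i\varphi(\ell_i)x^{p^i}$ lie in $\ZZ[w_1,w_2]$ and tend to $0$ $p$-adically, and
$$ L(x)\equiv x+w_1x^p+w_2x^{p^2}\pmod p. $$
Modulo $p$, the equations $L(X_1)=L(X_2)=0$ form a linear system in $w_1,w_2$ with determinant $\pm\Delta(X_1,X_2)^p$. By Hensel's lemma they have a solution in $\OO$, which we use to define $\varphi$.

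The element $Y=[p](X_i)$ lies in $p\OO$ and satisfies $L(Y)=pL(X_i)=0$. As $L(Y)$ is a unit multiple of $Y$, we get $[p](X_i)=0$.

Define $\Phi$ by $\Phi\eta_L=\varphi$ and $\Phi(t_i)=\delta\,\varphi(\ell_i)'$. Since $\delta^2=0$, formula~\eqref{e:log} gives $\Phi\eta_R(\ell_i)=\varphi(\ell_i)+\delta\varphi(\ell_i)'$, which proves (1).

Monomials containing a product of two $t_i$ are killed by $\Phi$. By~\eqref{e:valuation}, the image of a monomial of degree $Dy$ containing a single factor $t_i$ has valuation at least $y-i$. For $i\geq2$ we have $y\geq|t_i|/D\geq p^{i-2}$, and (2) follows.

Finally, write $h(x)=x+\delta\theta(x)$ after applying $\Phi$. Let $L_x$ and $L_u$ be the partial derivatives of $L$. The equation defining $h$ becomes $L_x\theta+L_u=0$. Differentiating $L(X_i)=0$ gives $L_x(X_i)X_i'+L_u(X_i)=0$. Since $L_x(X_i)\equiv1$ modulo $p$, we obtain $\theta(X_i)=X_i'$.
\end{proof}

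\subsection{Divisibility of multiplicities}

\begin{thm}\label{t:upper}
Let $e\in H^{2m}(V)$ be a non-zero form with $\nu=\nu(e)<\infty$. Then
$$ \dep(e)<D\big(\nu+\log_p(\nu+4)+3\big). $$
\end{thm}
\begin{proof}
Put $y_0=\nu+\log_p(\nu+4)+3$ and suppose that $e$ is an $s$-partial Euler class with $s\geq Dy_0$. Choose a non-linear irreducible factor of $e$ whose multiplicity $\mu$ is not divisible by $p^{\nu+1}$. Let $(1,\xi)$ be a zero of this factor over $\overline{\FF}_p$, and apply Lemma~\ref{l:family} to $\xi$.

We have $y_0\leq p(\nu+4)$, and so $y-2-\log_py>\nu$ for all $y>y_0$. Hence $\Phi$ vanishes modulo $p^{\nu+1}$ in all degrees greater than $s$. Let $\overline\OO=\OO/p^{\nu+1}$. By Lemma~\ref{l:presentation}(1), the assignment $x_i\mapsto X_i$ extends $\varphi$ and $\Phi$ to ring homomorphisms
$$ \varphi:A^{\ev}_{\BP}\lrar\overline\OO,\qquad\Phi:A^{\ev}_{\BP\otimes\BP}\lrar\overline\OO[\delta]. $$
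The identities $\Phi\eta_L=\varphi$ and $\Phi\eta_R=\varphi+\delta\varphi'$ remain true, since by Lemma~\ref{l:family} they hold on $\BP_*$ and on $x_1,x_2$.

Let $g=\varphi(\tilde e)$. Corollary~\ref{c:invariant} shows that $g+\delta g'$ is a multiple of $g$. In other words, the ideal $(g)\subseteq\overline\OO$ is closed under differentiation. Modulo $p$ we have $g\equiv e(1,\xi+u)$, which vanishes to order exactly $\mu$ at $u=0$. By Weierstrass preparation, $(g)$ is generated by a monic polynomial $g_0$ of degree $\mu$, and $\overline\OO/(g)$ has basis $1,u,\ldots,u^{\mu-1}$ over $W(\overline{\FF}_p)/p^{\nu+1}$. The polynomial $g_0'$ lies in $(g)$ and has degree less than $\mu$, so it is zero. Its coefficient of $u^{\mu-1}$ is $\mu$. Thus $p^{\nu+1}$ divides $\mu$, a contradiction.
\end{proof}

\section{Construction of lifts}

We now show that over a $p$-group each passage to a $p$-th power gains, on average, $D$ Postnikov stages. In this section all spectra are localized at $p$.

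\subsection{The filtration of a Brauer relation}

Elements of the Burnside ring of a finite group give classes in the stable cohomotopy of its classifying space. Consider the classical Brauer relation
$$ b=p+[V/1]-\sum_{|C|=p}[V/C]. $$
Its number of fixed points is $p$ for $V$ and $0$ for each proper subgroup. Hence $b^k=p^{k-1}b$, and the virtual permutation representation of $b$ is zero.

The next proof adapts the comparison of the vanishing curves of $\BP$ and $\BP\langle1\rangle$ from~\cite[Appendix B]{BHS}.

\begin{pro}\label{p:brauer}
There are integers $k(s)\leq s/D+o(s)$ such that $b^{k(s)}=0$ in $(\tau_{\leq s}\Sph)^0(BV)$.
\end{pro}
\begin{proof}
The image of $b$ in $ku^0(BV)=KU^0(BV)$ is the class of its permutation representation, and so vanishes. The Adams summand is a unital retract of $ku$, and it agrees with $\BP$ in degrees less than $D$. Therefore $b$ acts by zero on $K^0(BV)$ for every $\tau_{<D}\BP$-module $K$.

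Let $I$ be the fiber of $\Sph\lrar\BP$ and let $r=f(s+1)$, with $f$ as in Theorem~\ref{t:nilpotence}. Let $Y$ be a finite $(s+1)$-skeleton of $I^{\otimes r}$. The map $Y\lrar\Sph$ is an element of filtration at least $r$ in $\pi_{s+1}$ of the connective spectrum $\Sigma^{s+1}Y^\vee$, so it is null. Hence $I^{\otimes r}\lrar\tau_{\leq s}\Sph$ is null, and $\Sph\lrar\tau_{\leq s}\Sph$ factors through $\Sph/I^{\otimes r}$.

Call a spectrum $Z$ \textbf{$a$-high} if it has a filtration $0=Z^r\lrar\cdots\lrar Z^0=Z$ in which each layer $Z_t=Z^t/Z^{t+1}$ is an $(a-(D+1)t)$-connective $\BP$-module. The spectrum $\Sph/I^{\otimes r}$, with layers $\BP\otimes I^{\otimes t}$, is $0$-high. We claim that every $a$-high spectrum $Z$ fits in a cofiber sequence
$$ \tilde Z\lrar Z\lrar K $$
where $\tilde Z$ is $(a+D)$-high and $K$ is a $\tau_{<D}\BP$-module.

Put $a_t=a+D-(D+1)t$. By descending induction on $t$ we construct maps $\tilde Z^t\lrar Z^t$, where $\tilde Z^t$ has layers $\tau_{\geq a_i}Z_i$ for $i\geq t$ and the cofiber is $K^t=\bigoplus_{i\geq t}\tau_{<a_i}Z_i$. The homotopy of $\Sigma K^{t+1}$ lies in degrees at most $a_{t+1}=a_t-D-1$, whereas $Z_t$ is $(a_t-D)$-connective. So the attaching map $Z_t\lrar\Sigma Z^{t+1}$ lifts to $\Sigma\tilde Z^{t+1}$. Let $\tilde Z^t$ be the fiber of the restriction of this lift to $\tau_{\geq a_t}Z_t$. The cofiber of $\tilde Z^t\lrar Z^t$ is an extension of $\tau_{<a_t}Z_t$ by $K^{t+1}$, which splits for the same reason. Each $\tau_{<a_t}Z_t$ is a $\BP$-module with homotopy in $D$ consecutive degrees, and hence is a $\tau_{<D}\BP$-module. This proves the claim.

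It follows that $b\cdot Z^0(BV)$ lies in the image of $\tilde Z^0(BV)$, where the superscripts now denote cohomological degree. By iteration, the class $b^k\in(\Sph/I^{\otimes r})^0(BV)$ comes from a $kD$-high spectrum. Such a spectrum is $(kD-(D+1)r)$-connective. Thus $b^k$ vanishes in $(\tau_{\leq s}\Sph)^0(BV)$ once $kD>s+(D+1)r$, and $r=o(s)$.
\end{proof}

\begin{notn}
Let $\Gamma$ be a finite $p$-group. We write $Y=\coprod_C\Gamma/C$, where $C$ runs over the cyclic subgroups, and we let $\iota:J\lrar\Sph$ be the fiber of $\Sph\lrar\Sph^Y$.
\end{notn}

\begin{cor}\label{c:exponent}
There are integers $\kappa(a)\leq a/D+o(a)$ such that the map of $\Gamma$-spectra $p^{\kappa(a)}\iota:J\lrar\tau_{<a}\Sph$ is null.
\end{cor}
\begin{proof}
Every non-cyclic subgroup $H\subseteq\Gamma$ surjects onto $V$. Let $b_H$ be the inflation of $b$ along one such surjection. The element $\tr_H^\Gamma b_H$ has a non-zero number of $H$-fixed points, and none for subgroups which are not subconjugate to $H$. By triangularity, these elements together with the $[\Gamma/C]$ for cyclic $C$ span the Burnside ring of $\Gamma$ rationally. Hence some power $p^c$ is a $\ZZ_{(p)}$-linear combination of them.

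The endomorphism $[\Gamma/C]$ of $\Sph$ factors through $\Sph\lrar\Sph^{\Gamma/C}$, so its composite with $\iota$ is null. By Proposition~\ref{p:brauer}, each $p^{k(a)}\tr_H^\Gamma b_H$ vanishes in $(\tau_{<a}\Sph)^0(B\Gamma)$. We may therefore take $\kappa(a)=k(a)+c$.
\end{proof}

\subsection{Sections over $p$-groups}

\begin{defn}
A virtual complex representation $W$ of $\Gamma$, of dimension $m>0$, is \textbf{locally free} if its restriction to each cyclic subgroup $C$ is the class of an honest representation on whose unit sphere $C$ acts freely.
\end{defn}

In this case $H^{2m}(C)\cong\ZZ/|C|$ is generated by $e(W|_C)$.

\begin{pro}\label{p:sections}
Let $W$ be locally free of dimension $m$, let $e\in H^{2m}(\Gamma)$ and let $\eps>0$. Then there is a constant $c$ such that $e^{p^k}$ is the class of a section of $S^{p^kW}\otimes\tau_{\leq s}\Sph$ whenever $0\leq s\leq(1-\eps)Dk-c$.
\end{pro}
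\begin{proof}
Fix an integer $h\geq1$. For $0\leq j\leq h$ let $Y_j$ be the join of $j$ copies of $Y$, with $Y_0=\emptyset$. The fiber of $\Sph\lrar\Sph^{Y_j}$ is $J^{\otimes j}$. Form the pullback of filtered $\mathbb{E}_\infty$-rings
$$ F_j^\bullet=\tau_{\geq\bullet}\Sph\times_{\tau_{\geq\bullet}\Sph\otimes\Sph^{Y_j}}\Sph^{Y_j}, $$
in which the last factor vanishes in positive filtration. Then $F_j^0=\Sph$ and $F_j^a=J^{\otimes j}\otimes\tau_{\geq a}\Sph$ for $a\geq1$. The inclusion $Y_{j-1}\subseteq Y_j$ gives a map $F_j^\bullet\lrar F_{j-1}^\bullet$, which in positive filtration is induced by $\iota$.

We will repeatedly replace $(e,W)$ by $(e^q,qW)$, with $q$ a power of $p$, without changing notation. To begin with we arrange that $2m>h$.

\medskip\noindent
\textbf{Step 1.} \emph{After passing to a power which is independent of $s$, the class $e$ comes from a section of $S^W\otimes\Sph/F_h^1$.}

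For each non-trivial cyclic subgroup $C$ write $e|_C=u_C\,e(W|_C)$. The residue of $u_C$ modulo $p$ depends only on the conjugacy class of the subgroup of order $p$ in $C$. After passing to the $|\Gamma|$-th power we may assume the same for the integer $u_C$ itself.

Stable complex isomorphisms between representations are unique up to homotopy. So $u_Ca_{W|_C}$ is a well defined element of the genuine equivariant homotopy group $\pi_0^C(S^W)$. Together with $0\in\pi_0(S^W)=0$, these elements are compatible with restriction and conjugation. They define a class in the group $H^0_\Gamma(Y_h;\underline{\pi}_0S^W)$ of the equivariant Atiyah--Hirzebruch spectral sequence for stable maps $(Y_h)_+\lrar S^W$.

For $0<i<2m$ the groups $\pi_i^C(S^W)$ are finite. Indeed, they are finitely generated, and rationally they are detected by the homology of the fixed spheres, which have dimensions $0$ and $2m$ (see~\cite{LMS}). As $Y_h$ has dimension $h-1$, our class supports finitely many possible differentials, all with values in finite $p$-groups. By the Leibniz rule, some $p$-power of it is a permanent cycle. After passing to that power we obtain a section of $S^W\otimes\Sph^{Y_h}$, whose class $\eta\in H^{2m}((Y_h)_{h\Gamma})$ agrees with $e$ on every orbit.

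The difference $\eta-e|_{Y_h}$ is then nilpotent. It is also $p$-power torsion, since $2m>\dim Y_h$. After passing to a further $p$-power we thus have $\eta=e|_{Y_h}$. Now $\Sph/F_h^1$ is the pullback of $H\ZZ\lrar H\ZZ\otimes\Sph^{Y_h}\longleftarrow\Sph^{Y_h}$, so the section over $Y_h$ and the class $e$ glue to the required section.

\medskip\noindent
\textbf{Step 2.} \emph{If $y$ is a section of $S^W\otimes\Sph/F_h^a$, then $y^{|\Gamma|}$ lifts to $\Sph/F_h^{a+1}$.}

The obstruction $\partial y$ lies in $H^{2m+a+1}(B\Gamma,(Y_h)_{h\Gamma};\pi_a\Sph)$. The corresponding group for the trivial subgroup vanishes for reasons of dimension, so by transfer this group is killed by $|\Gamma|$. Now apply~\eqref{e:leibniz}.

\medskip\noindent
\textbf{Step 3.} \emph{If $y$ is a section of $S^W\otimes\Sph/F_j^a$ with $j\geq1$ and $q=p^{\kappa(a)}$, then the image of $y^q$ in $\Sph/F_{j-1}^a$ lifts to $\Sph/F_{j-1}^{2a}$.}

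By~\eqref{e:leibniz}, the obstruction is the image of $y^{q-1}\partial y$ under the map induced by
$$ q\,\iota\otimes1:J\otimes J^{\otimes(j-1)}\otimes\tau_{[a,2a)}\Sph\lrar J^{\otimes(j-1)}\otimes\tau_{[a,2a)}\Sph . $$
Since $\tau_{[a,2a)}\Sph$ is a module over $\tau_{<a}\Sph$, this map is null by Corollary~\ref{c:exponent}.

\medskip
Given $s$, let $a=\lceil(s+1)/2^h\rceil$. Apply Step 1, then apply Step 2 until we reach $\Sph/F_h^a$, and then apply Step 3 a total of $h$ times. We arrive at $\Sph/F_0^{2^ha}=\tau_{<2^ha}\Sph$, which maps to $\tau_{\leq s}\Sph$. The original class has been raised to the power $p^{k}$, where
$$ k\leq O(1)+a\log_p|\Gamma|+\sum_{i=0}^{h-1}\kappa(2^ia)\leq\Big(\frac1D+\frac{\log_p|\Gamma|}{2^h}\Big)s+o(s). $$
All larger values of $k$ are obtained by taking further powers. The result follows by choosing $h$ large in terms of $\eps$.
\end{proof}

\begin{rem}\label{r:integral}
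Proposition~\ref{p:sections} also holds for the integral sphere spectrum. Indeed, $p$ is invertible on the cofiber $Z$ of $\tau_{\leq s}\Sph\lrar\tau_{\leq s}\Sph_{(p)}$. Hence $(S^W\otimes Z)^{h\Gamma}$ is $2m$-connective, and localization does not change the group of sections.
\end{rem}

\section{Free actions on truncated spheres and their products}

In this section we combine the two preceding ones. Our goals are the following:
\begin{itemize}
\item to compute the depth of each class in $H^{2m}(V)$, and the function $d_G$ for each finite group $G$, up to terms of lower order;
\item to show that no logarithmic bound holds for products of two spheres.
\end{itemize}

\subsection{The case of one sphere}

\begin{thm}\label{t:rank-two}
For every prime $p$ and every $\eps>0$ there is a constant $c$ such that each non-zero $e\in H^{2m}(V)$ with $\nu=\nu(e)<\infty$ satisfies
$$ (1-\eps)\,2(p^2-1)\nu-c\;\leq\;\dep(e)\;<\;2(p^2-1)\big(\nu+\log_p(\nu+4)+3\big). $$
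\end{thm}
\begin{proof}
The upper bound is Theorem~\ref{t:upper}. For the lower bound we may assume that $\nu$ is large, since $\dep(e)\geq0$. Write $e=e(U)\,g^{p^\nu}$, where $U$ is a complex representation (possibly zero) and $g$ is a form of degree at least $2$.

Let $\lambda_0,\ldots,\lambda_p$ be non-trivial characters of $V$ with distinct kernels. Then $W=\lambda_0+\cdots+\lambda_p-1$ is locally free of dimension $p$. Apply Proposition~\ref{p:sections} and Remark~\ref{r:integral} to $x_1^p$ and $x_2^p$. For a constant $c$ independent of $e$, and $s=\lfloor(1-\eps)D\nu-c\rfloor$, we obtain sections $y_1,y_2$ of $S^{p^{\nu-1}W}\otimes\tau_{\leq s}\Sph$ with classes $x_1^{p^\nu}$ and $x_2^{p^\nu}$. Lift the coefficients of $g$ to $\ZZ$. The section $a_U\,g(y_1,y_2)$ then has class $e$. Since $m\geq2p^\nu$, we have $s\leq2m-3$ for large $\nu$, and Lemma~\ref{l:torsor} applies.
\end{proof}

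The upper bound also constrains untruncated actions.

\begin{cor}
Let $n\geq3$ be odd and let $V$ act on a space $X$ with $P_{n+s}X\simeq P_{n+s}S^n$, trivially on $\pi_nX$. If
$$ s\geq2(p^2-1)\big(\log_pn+\log_p(\log_pn+4)+3\big), $$
then the first $k$-invariant of $X_{hV}$ is the Euler class of a complex representation of $V$. This applies in particular to $X=S^n\times S^{n'}$ with $n'>n+s$.
\end{cor}
\begin{proof}
This $k$-invariant is an $s$-partial Euler class $e$. If it were not the Euler class of a representation, it would be non-zero with $\nu(e)\leq\log_pn$, contradicting Theorem~\ref{t:upper}.
\end{proof}

We now turn to arbitrary finite groups. Let $\Pi$ be the set of primes $p$ for which $G$ contains $\ZZ/p\times\ZZ/p$, and recall that $\rho_G(q)=\min_{p\in\Pi}2(p^2-1)\val_p(q)$. If $\Pi$ is empty, then Swan's theorem gives $d_G(n)=\infty$ whenever $n+1$ is sufficiently divisible.

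\begin{thm}\label{t:main}
Let $G$ be a finite group with $\Pi\neq\emptyset$. There is an integer $N\geq1$ such that for every $\eps>0$ the following hold.
\begin{enumerate}
\item For each $e\in H^{2m}(G)$ with $m$ a positive multiple of $N$ there is a constant $c$ such that $\dep(e^q)\geq(1-\eps)\rho_G(q)-c$ for all $q\geq1$.
\item There is a constant $c$ such that
$$ (1-\eps)\,\rho_G(n+1)-c\;\leq\;d_G(n)\;\leq\;(1+\eps)\,\rho_G(n+1)+c . $$
The right inequality holds for all $n\geq2$, and the left one holds whenever $2N$ divides $n+1$.
\end{enumerate}
\end{thm}
\begin{proof}
Choose $N$ divisible by $|G|\prod_{p\mid|G|}(p-1)$ and by the degree of the class $z$ of Lemma~\ref{l:class}.

(1) Define a class function by $\chi(1)=m$, by $\chi(g)=-m/(p-1)$ if $g$ has prime order $p$, and by $\chi(g)=0$ otherwise. Its values are divisible by $|G|$ and depend only on the order of $g$. By Artin's induction theorem it is the character of a virtual representation $W$.

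Let $H\subseteq G$ be a $p$-subgroup with a unique subgroup $C$ of order $p$. Then $W|_H$ is a positive multiple of the representation induced from the reduced regular representation of $C$, and $H$ acts freely on its unit sphere. In particular $W$ is locally free on each Sylow subgroup $G_p$.

We claim that for a suitable $c$, and $0\leq s\leq(1-\eps)\rho_G(q)-c$, there is over each $G_p$ a section $y_p$ of $S^{qW}\otimes\tau_{\leq s}\Sph$ with class $e^q|_{G_p}$. If $p\notin\Pi$, then $G_p$ has a unique subgroup of order $p$. The Euler class of $qW|_{G_p}$ then generates $H^{2mq}(G_p)$, and we take an integer multiple of $a_{qW}$. If $p\in\Pi$, write $q=p^kq'$ with $q'$ prime to $p$. We then take the $q'$-th power of the section provided by Proposition~\ref{p:sections} and Remark~\ref{r:integral}.

Choose integers $\alpha_p$ with $\sum_p\alpha_p[G:G_p]=1$. Then $\sum_p\alpha_p\tr_{G_p}^Gy_p$ is a section over $G$ with class $e^q$. As $\rho_G(q)=O(\log q)$, we have $s\leq2mq-3$ after enlarging $c$. Lemma~\ref{l:torsor} now gives (1).

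(2) For the lower bound, apply (1) to the power of $z$ of degree $2N$, with $q=(n+1)/2N$.

For the upper bound, restrict a free action on $P_{n+s}S^n$ to a subgroup $V\cong\ZZ/p\times\ZZ/p$. The character $w$ is trivial on some subgroup $C\subseteq V$ of order $p$. Since $H^{n+1}(C)\neq0$, we have $n+1=2m$. The group $\ZZ/2$ has no cohomology in even degrees with coefficients in the sign representation, so $w$ is trivial on all of $V$. The Euler class is thus a form $e$ of degree $m$ with no non-trivial zero over $\FF_p$. It has no linear factor, and hence $p^{\nu(e)}$ divides $m$. Theorem~\ref{t:upper} gives $s\leq(1+\eps)2(p^2-1)\val_p(n+1)+c$. This holds for every $p\in\Pi$, as required.
\end{proof}

\begin{rem}
The error term in the upper bound is explicit and logarithmic in $\rho_G(n+1)$. The error term in the lower bound depends on the function $f$ of Theorem~\ref{t:nilpotence}, and we do not determine its true order.
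\end{rem}

\subsection{The case of two spheres}

For $s\geq1$ we call an action on $P_{n+s}(S^n\times S^{n+1})$ \textbf{free} if no non-trivial subgroup has a homotopy fixed point on its $(n+1)$-truncation.

\begin{thm}\label{t:two}
Let $G$ be a non-trivial finite group and let $0<\eps<1/(5\log_2|G|)$. Then for infinitely many $n$ there is a free action of $G$ on $P_{n+s}(S^n\times S^{n+1})$ with $s\geq n^\eps$.
\end{thm}
\begin{proof}
Let $\mu=|G|^5$ and $M=\Sph/\mu$. By~\cite[Theorem 1.2]{Bur}, the Moore spectrum $\Sph/p^j$ is an $\mathbb{E}_2$-ring for every prime $p$ and every $j\geq5$. Hence $M$ is an $\mathbb{E}_2$-ring, and $\mu$ kills the homotopy groups of all its modules. Let $z$ be as in Lemma~\ref{l:class}. Applying~\eqref{e:leibniz} to the filtration $\tau_{\geq\bullet}M$, we see by induction on $i$ that the reduction of $z^{\mu^i}$ modulo $\mu$ lifts to $(\tau_{<2^i}M)^*(BG)$.

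For $i\geq2$ put $s=2^i-2$, $n=\mu^i\deg z-1$ and $T=\tau_{\leq s}\Sph$. As $T\otimes M$ is $(s+1)$-truncated, the map $M\lrar T\otimes M$ factors through $\tau_{<2^i}M$. We obtain a class
$$ y\in\pi_{-n-1}(T\otimes M)^{hG} $$
whose image in $\pi_{-n-1}(H\ZZ\otimes M)^{hC}=H^{n+1}(C;\ZZ/\mu)$ is non-zero for every subgroup $C$ of prime order.

We now trade $M$ for a $G$-spectrum whose two cells are not attached to each other. Let $d:\Sph\lrar\Sph[G]$ and $t:\Sph[G]\lrar\Sph$ be the diagonal and the sum map, and let
$$ M'=\operatorname{cofib}\big(\mu-|G|^4\,td:\Sph\lrar\Sph\big). $$
The underlying map has degree $0$, so the underlying spectrum of $M'$ is $\Sph\oplus\Sigma\Sph$. Let $M''$ be the cofiber of $(\mu,d):\Sph\lrar\Sph\oplus\Sph[G]$. The maps $(1,0)$ and $(1,-|G|^4t)$ from $\Sph\oplus\Sph[G]$ to $\Sph$ induce maps
$$ M\longleftarrow M''\lrar M', $$
each with fiber $\Sph[G]$. For $Z=T$ or $H\ZZ$ and for any subgroup $H$, the spectrum $(Z\otimes\Sph[G])^{hH}$ is a finite sum of copies of $Z$, and so is connective. We get isomorphisms
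$$ \pi_{-n-1}(Z\otimes M)^{hH}\cong\pi_{-n-1}(Z\otimes M')^{hH}, $$
natural in $Z$ and $H$.

Thus $y$ determines a class $y'\in\pi_{-n-1}(\tau_{\leq s}M')^{hG}$. The map $T\otimes M'\lrar H\ZZ\otimes M'$ factors through $\tau_{\leq1}M'$, so $y'$ is non-zero in $\pi_{-n-1}(\tau_{\leq1}M')^{hC}$ for every $C$ of prime order. Since $s\leq n-2$, we have
$$ \Omega^\infty\Sigma^n\tau_{\leq s}M'\simeq P_{n+s}(S^n\times S^{n+1}), $$
and Lemma~\ref{l:torsor} gives a free action on this space. Finally, $s\geq n^\eps$ for all large $i$.
\end{proof}

\end{document}
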